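# Compressed Subsequence Checking is PSPACE-complete for a Fixed Number of Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey recently proved that subsequence checking is PSPACE-complete when both words are given by straight-line programs. We show that the grammars can be replaced by a fixed number of integers. There are fixed binary words $x_1,\dots,x_m$ of length at most four for which it is PSPACE-complete to decide whether $(0^M1^M)^\ell$ is a subsequence of $(x_1^{e_1}\cdots x_m^{e_m})^K$. The input consists only of the binary encoded exponents. Unless P = PSPACE, both the nesting depth two and the length four are optimal: lowering either of them leads to a polynomial-time problem, even if the number of exponents is unbounded.

## 1 Introduction

A *straight-line program* (SLP) describes a word by a list of rules, each of which concatenates letters and previously defined words. The word can be exponentially longer than its description. Nevertheless, equality [11] and pattern matching [4] for SLP-compressed words can be decided in polynomial time; see [7] for a survey.

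The situation changes if the pattern may be scattered over the text. In the *fully compressed subsequence problem*, one has to decide whether an SLP-compressed pattern arises from an SLP-compressed text by deleting letters. Lifshits and Lohrey [5] placed this problem in PSPACE and proved it $\Theta_2^p$-hard. Lohrey raised the lower bound first to PP [6] and recently to PSPACE [8], for a binary alphabet.

The text in the reduction of [8] is defined by a recursion with one level for every quantifier of the input formula. Hence the size and the depth of its grammar grow with the input, even if a power $X^k$ is counted as a single symbol. We show that neither has to grow.

A *power word* [9] is an expression $x_1^{e_1}\cdots x_m^{e_m}$ with explicitly given words $x_i$, the *bases*, and binary encoded exponents $e_i\ge 0$. We write $p\hookrightarrow t$ if $p$ is a subsequence of $t$. Let
$$\mathcal B=\{0,\ 1,\ 01,\ 001,\ 011,\ 0001,\ 0111\}.$$

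**Theorem 1.1.** *There are a constant $m$ and fixed words $x_1,\dots,x_m\in\mathcal B$ such that the following problem is PSPACE-complete under polynomial-time many-one reductions.*

> Input: Binary encoded numbers $M,\ell,K,e_1,\dots,e_m\in\mathbb N$.
>
> Question: Does $(0^M1^M)^\ell\hookrightarrow(x_1^{e_1}\cdots x_m^{e_m})^K$ hold?

Since powers have small SLPs, this contains the main theorem of [8]. Moreover, the two words in Theorem 1.1 have Lempel–Ziv factorizations (LZ77 with self-reference) with a bounded number of phrases. So, unless P = PSPACE, there is no function $f$ such that subsequence checking for words of length at most $N$ with at most $z$ phrases takes time $(\log N)^{f(z)}$.

From [8] we take the pattern $(0^M1^M)^\ell$, the encoding of a monotone map by a binary word, and the idea of keeping the stack of a formula evaluation in the digits of one number. The new difficulty is that a periodic text applies the same map again and again, and that this map may have only boundedly many pieces. We first evaluate a quantified Boolean formula by a loop program of fixed size. We then replace its nested loops by a single rotation of a circle. Finally, we carry out its zero tests by means of the rounding errors that occur when scaling by two is mixed with scaling by three.

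Our second result shows that the shape of the words cannot be simplified in the two obvious ways.

**Theorem 1.2.** *The following problems can be solved in polynomial time.*

*(a) Given an SLP for one of the words $p,t$ and a power word for the other, does $p\hookrightarrow t$ hold?*

*(b) Given binary encoded $\ell,K\in\mathbb N$ and power words $u,w$ over $\{0,1\}$, where the bases of $u$ are letters and the bases of $w$ have length at most three, does $u^\ell\hookrightarrow w^K$ hold?*

Part (a) is an easy extension of an algorithm of Schnoebelen [12, Proposition A.1], who treats texts that consist of one power. Together with Theorem 1.1, it classifies the problem for expressions with nested powers. If the nesting depth is bounded by $d$ in the pattern and by $d'$ in the text, then the problem is in P for $\min\{d,d'\}\le1$ and PSPACE-complete otherwise. Part (b) shows that Theorem 1.1 needs bases of length four, unless P = PSPACE.

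We do not try to minimize $m$. We also do not address the complexity of the uncompressed problem, which is left open in [8].

**Further related work.** Conditional time lower bounds for compressed subsequence checking can be found in [1]. Nguyen and Pak [10] proved hardness results for another problem whose input is a fixed number of integers, namely short Presburger arithmetic.

Eppstein [3] showed that iterating piecewise linear bijections on integers is complete for $\mathsf{FP}^{\mathsf{PSPACE}}$, whereas integer interval exchanges can be iterated in polynomial time. He also merges a sequence of maps into a single map, as we do in Section 3.4. His hard maps, however, do not preserve the cyclic order, and their number of pieces grows with the input.

Our proof of Theorem 1.2(b) is a discrete version of the classical renormalization of circle maps. Belk, Hyde and Moore [2] use renormalization to compute rotation numbers of piecewise linear homeomorphisms.

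## 2 Preliminaries

Intervals $[a,b]$ consist of integers, and $x\bmod q$ lies in $[0,q-1]$. The truth value of a statement $\mathcal S$ is $\mathbf 1[\mathcal S]\in\{0,1\}$. A map is *monotone* if it is nondecreasing. Sequences of maps are executed from left to right. All numbers are encoded in binary.

### 2.1 Words

Fix a nonempty word $u=u[1]\cdots u[P]$. The letter *expected* at position $i\in\mathbb Z$ is $u[(i\bmod P)+1]$. For a letter $a$, put $i\cdot a=i+1$ if $a$ is expected at $i$, and $i\cdot a=i$ otherwise. We extend this action to words, letter by letter.

For every word $w$, the map $i\mapsto i\cdot w$ is monotone, and $(i+P)\cdot w=i\cdot w+P$. The action describes the greedy matching of the pattern $uuu\cdots$ against the text $w$. Therefore
$$u^\ell\hookrightarrow w\iff 0\cdot w\ge \ell|u|. \tag{2.1}$$

### 2.2 Straight-line programs

An SLP is a list of rules $X\to a$ and $X\to YZ$, one for each variable $X$, where $a$ is a letter and $Y,Z$ are earlier variables. Every variable $X$ derives one word $\operatorname{val}(X)$, and the SLP represents the word of its last variable.

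SLPs for a given power or a given factor of an SLP-compressed word can be computed in polynomial time [7]. The fully compressed subsequence problem belongs to PSPACE [5, Proposition 1].

### 2.3 Quantified Boolean formulas

It is PSPACE-complete [13] to decide the truth of a formula
$$\Phi=\mathsf Q_{n-1}y_{n-1}\cdots \mathsf Q_0y_0:\ C_0\wedge\dots\wedge C_{k-1}, \tag{2.2}$$
where $n,k\ge1$, $\mathsf Q_i\in\{\exists,\forall\}$, and the $C_j$ are clauses. For $\tau\in[0,2^n-1]$, let $\operatorname{Sat}(\tau)$ be the truth value of $C_0\wedge\dots\wedge C_{k-1}$ when each $y_i$ is set to the bit of weight $2^i$ in $\tau$.

## 3 Proof of Theorem 1.1

Fix a formula $\Phi$ as in (2.2). The *size* of an expression is its number of symbols, where every number counts as one symbol. *Bounded* means bounded by a constant that does not depend on $\Phi$. An object is *short* if it has bounded size and can be computed from $\Phi$ in polynomial time. In particular, a short number may have polynomially many bits.

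The reduction passes through four short objects.

1. A program with one counter and nested loops evaluates $\Phi$ (Sections 3.1 and 3.2).
2. A *schedule* executes the instructions of this program in the order in which a rotation visits the cells of a circle (Section 3.3).
3. A single map on a larger circle updates the current cell and the counter together (Section 3.4).
4. A power word applies this map to a position in the pattern (Section 3.5).

### 3.1 Counter programs

We use the following *instructions* on $\mathbb Z$:
$$\mathsf{add}(c):z\mapsto z+c\quad(c\in\mathbb Z),\qquad \mathsf{bump}:z\mapsto z+\mathbf 1[z=0].$$
We write $\mathsf{id}$ for $\mathsf{add}(0)$. A *counter program* is an expression built from instructions by concatenations $XY$ and powers $X^e$ with $e\in\mathbb N$. It computes the composition of the instructions in its unfolding.

**Lemma 3.1.** *Let $R,D,q\ge1$, $t\in[0,q]$ and $a\in\mathbb Z$ be short. On $[-R,R]$, each of the maps*
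$$z\mapsto z+\mathbf 1[(z-a)\bmod q<t],\qquad z\mapsto Dz,\qquad z\mapsto\lfloor z/D\rfloor$$
*is computed by a short counter program.*

*Proof.* For a program $X$, put $X\langle r\rangle=\mathsf{add}(-r)\,X\,\mathsf{add}(r)$. The product $X\langle r\rangle X\langle r+v\rangle\cdots X\langle r+(e-1)v\rangle$ computes the same map as
$$\mathsf{add}(-r)\,(X\,\mathsf{add}(-v))^e\,\mathsf{add}(r+ev).$$
So we may let $r$ run through an arithmetic progression at a constant cost in size.

If $r$ runs through a finite set $S$ in decreasing order, then the product of the programs $\mathsf{bump}\langle r\rangle$ computes $z+\mathbf 1[z\in S]$. In particular, there is a short program $J_t$ for $z+\mathbf 1[0\le z<t]$. The first map is the product of the programs $J_t\langle a+jq\rangle$, where $j$ decreases through a sufficiently large range.

For the other two maps it suffices to treat inputs $z\in[0,T]$ for a short $T$. Indeed, $Dz=D(z+R)-DR$ and $\lfloor z/D\rfloor=\lfloor(z+DR)/D\rfloor-R$. Let $J=J_{DT+1}$.

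For $r\in[1,T]$, the program $J\langle r\rangle$ computes $z+\mathbf 1[z\ge r]$ on $[0,DT]$. Apply $J^{D-1}\langle r\rangle$ for $r=T,T-1,\dots,1$. On input $z$, the rounds with $r>z$ do nothing, and each of the other $z$ rounds adds $D-1$. The result is $Dz$.

Next let $J'=J\langle-DT\rangle\,\mathsf{add}(-1)$. For $r\in[0,T]$, the program $J'\langle r\rangle$ computes $z-\mathbf 1[z>r]$ on $[0,T]$. Apply $(J')^{D-1}\langle r\rangle$ for $r=0,1,\dots,T$ to the input $bD+c$, where $c\in[0,D-1]$. Before round $r\le b$, the value is $r+(b-r)D+c$. Round $b$ lowers it to $b$, and the later rounds do nothing. ∎

We next define *terms*. A term $g$ denotes a function $\mathbb Z\to\mathbb N$. It has a *norm* $\|g\|\ge1$, which bounds its values. If $g$ and $g'$ are terms, then so are the following.

| Type | Term | Parameters | Norm |
|---|---|---|---|
| (i) | $\mathbf 1[(x-a)\bmod q<t]$ | $a\in\mathbb Z,\ q\ge1,\ t\in[0,q]$ | $1$ |
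| (ii) | $g(x)+g'(x)$ | | $\Vert g\Vert+\Vert g'\Vert$ |
| (iii) | $\sum_{j=1}^e g(x+jv)$ | $e\ge1,\ v\in\mathbb Z$ | $e\Vert g\Vert$ |
| (iv) | $\mathbf 1[g(x)\ge c]$ | $c\in[0,\Vert g\Vert+1]$ | $1$ |

Terms of type (i) or (iv) are *tests*.

For every term $g$, the function $\|g\|-g$ is given by a term $\bar g$ of the same size and norm. For type (i) take $\mathbf 1[(x-a-t)\bmod q<q-t]$. For sums, complement the summands. For type (iv) take $\mathbf 1[\bar g\ge\|g\|-c+1]$. Thus tests are closed under negation. They are also closed under conjunction, by $\varphi\wedge\varphi'=\mathbf 1[\varphi+\varphi'\ge2]$.

**Lemma 3.2.** *Let the term $g$ and the numbers $D,R\ge1$ be short. There is a short counter program that maps $z$ to $z+g(\lfloor z/D\rfloor)$ for all $z\in[-R,R]$ with $(z\bmod D)+\|g\|\le D$.*

*Proof.* We use induction on $g$. Every subprogram is constructed for a range that is large enough to contain its inputs.

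For type (i), apply Lemma 3.1 with $aD,qD,tD$ in place of $a,q,t$.

For type (ii), concatenate the programs for the two summands. For type (iii), take $(\mathsf{add}(vD)\,X)^e\,\mathsf{add}(-evD)$, where $X$ is the program for the summand. In both cases, the assumption on $z\bmod D$ ensures that the summands added so far cause no carry into $\lfloor z/D\rfloor$. It also ensures that the assumption holds for the next summand.

For a term $\mathbf 1[g\ge c]$, put $E=\|g\|+1$. First multiply by $E$. We have $\lfloor Ez/(DE)\rfloor=\lfloor z/D\rfloor$ and $(Ez\bmod DE)+\|g\|\le DE$. Hence the program for $g$ and $DE$ yields $Ez+g(\lfloor z/D\rfloor)$. Now add $E-c$ and divide by $E$. Since $0\le g+E-c<2E$, the result is $z+\mathbf 1[g(\lfloor z/D\rfloor)\ge c]$. ∎

An *arithmetic formula* with bound $B$ is a first-order formula whose variables range over $[0,B-1]$. Its atomic formulas are inequalities $f\ge f'$ between multilinear polynomials with coefficients in $\mathbb N$.

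**Lemma 3.3.** *Let $\psi(x_0)$ be a short arithmetic formula with a short bound $B$. On $[0,B-1]$, the maps $z\mapsto z+\mathbf 1[\psi(z)]$ and $z\mapsto z-\mathbf 1[\psi(z)]$ are computed by short counter programs.*

*Proof.* The second map equals $z+\mathbf 1[\neg\psi(z)]-1$. By Lemma 3.2 with $D=1$, it therefore suffices to find a short test that agrees with $\psi$ on $[0,B-1]$.

Let $x_0,\dots,x_d$ be the variables of $\psi$. As for Gödel's $\beta$-function, we use the moduli $q_i=1+2(i+1)B\,d!$ for $i\in[0,d]$. They are pairwise coprime: a prime that divides two of them divides their difference, hence $2B\,d!$, and hence $1$. Compute numbers $v_i$ with $v_i\equiv1\pmod{q_i}$ and $v_i\equiv0\pmod{q_j}$ for $j\ne i$.

Let $\beta_i(x)=\mathbf 1[x\bmod q_i<B]$. Call $x\in\mathbb Z$ *proper* if $\beta_i(x)=1$ for all $i$. A proper $x$ encodes the assignment $x_i=x\bmod q_i$. For each subformula we construct a test that is correct on all proper $x$. This is enough, because every $z\in[0,B-1]$ is proper and encodes an assignment with $x_0=z$.

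Boolean connectives were treated above. If $\varphi$ is the test for $\chi$, then the test for $\exists x_i\,\chi$ is
$$\mathbf 1\Big[\sum_{j=1}^{q_i}(\beta_i\wedge\varphi)(x+jv_i)\ge1\Big].$$

For proper $x$ and $j\in[1,B]$ we have $\beta_i(x-jv_i)=\mathbf 1[j\le x_i]$, since $q_i>2B$. A product of distinct variables is therefore given by the term
$$x_{i_1}\cdots x_{i_s}=\sum_{j_1=1}^B\cdots\sum_{j_s=1}^B(\beta_{i_1}\wedge\dots\wedge\beta_{i_s})(x-j_1v_{i_1}-\dots-j_sv_{i_s}).$$
The constants $0$ and $1$ are terms of type (i), and multiplication by a positive coefficient is type (iii) with $v=0$. Hence both sides of an atomic formula are given by terms $f,f'$. The required test is $\mathbf 1[f+\overline{f'}\ge\|f'\|]$. ∎

### 3.2 Evaluation without recursion

Let $c_i=\mathbf 1[\mathsf Q_i=\exists]$ and $\Gamma=\sum_{i<n}c_i2^i$. For $i\in[0,n]$, define the rounding map
$$\rho_i(s)=2^i\left\lfloor\frac{s+(\Gamma\bmod 2^i)}{2^i}\right\rfloor .$$
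For $\tau\ge1$, let $2^{\nu(\tau)}$ be the largest power of two that divides $\tau$.

**Lemma 3.4.** *Start with $s=0$. For $\tau=0,\dots,2^n-1$, first add $\operatorname{Sat}(\tau)$ to $s$ and then apply $\rho_{\nu(\tau+1)}$. Then $s$ stays in $[0,2^n]$, and its final value is $2^n\cdot\mathbf 1[\Phi]$.*

*Proof.* Let $r_i(s)=2^{i+1}\lfloor(s+c_i2^i)/2^{i+1}\rfloor$. Then $\rho_0$ is the identity and $\rho_{i+1}(s)=r_i(\rho_i(s))$. So $\rho_i$ is the sequence $r_0\cdots r_{i-1}$. The whole procedure is thus the sequence $E_{n,0}$, where $E_{0,j}$ adds $\operatorname{Sat}(j)$ and
$$E_{i+1,j}=E_{i,2j}\;E_{i,2j+1}\;r_i .$$

Let $b_{i,j}$ be the truth value of the subformula of $\Phi$ with the $i$ innermost quantifiers, when $y_{n-1}\cdots y_i$ is the binary expansion of $j$. We claim that $E_{i,j}$ maps every multiple $s$ of $2^i$ to $s+2^ib_{i,j}$, with all intermediate values in $[s,s+2^i]$.

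This is clear for $i=0$. Let $s$ be a multiple of $2^{i+1}$. By induction, the first two factors of $E_{i+1,j}$ lead to $s+2^i(b_{i,2j}+b_{i,2j+1})$ and stay in $[s,s+2^{i+1}]$. Then $r_i$ gives
$$s+2^{i+1}\left\lfloor\frac{b_{i,2j}+b_{i,2j+1}+c_i}{2}\right\rfloor .$$
The floor is the disjunction of the two truth values if $c_i=1$, and their conjunction if $c_i=0$. So it equals $b_{i+1,j}$. ∎

**Lemma 3.5.** *There is a short counter program $X_\Phi$ that maps $0$ to $0$ if $\Phi$ is true, and to a negative number otherwise.*

*Proof.* Put $N=2^{n+1}$. We store $\tau,s\in[0,2^n]$ as $z=N\tau+s$ and use the maps
$$\mathsf{Leaf}(z)=z+\operatorname{Sat}(\tau),$$
$$\mathsf{Up}(z)=z+\mathbf 1[s<\rho_{\nu(\tau)}(s)],\qquad \mathsf{Down}(z)=z-\mathbf 1[s>\rho_{\nu(\tau)}(s)].$$
The first is needed only for $\tau<2^n$, and the other two only for $\tau\ge1$.

We check that the three conditions are short arithmetic formulas with bound $B=2^{nk+2n+2}$. With auxiliary variables one can express products, divisibility, quotients and remainders. In particular, $\tau$ and $s$ are definable from $z$. The number $2^{\nu(\tau)}$ is the unique $V$ with $V\mid2^n$, $V\mid\tau$ and $2V\nmid\tau$. This covers $\mathsf{Up}$ and $\mathsf{Down}$.

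For $\mathsf{Leaf}$, let $\operatorname{Bit}(a,V)$ state that $\lfloor a/V\rfloor$ is odd, and define the constants
$$A=\sum_{j<k}2^{nj},\qquad A^+=\sum_{(i,j):\,y_i\in C_j}2^{nj+i},\qquad A^-=\sum_{(i,j):\,\neg y_i\in C_j}2^{nj+i}.$$
Then $\operatorname{Sat}(\tau)=1$ if and only if for every $U\mid2^{nk}$ with $\operatorname{Bit}(A,U)$ there is a $V\mid2^{n-1}$ such that
$$\big(\operatorname{Bit}(\tau,V)\wedge\operatorname{Bit}(A^+,UV)\big)\vee\big(\neg\operatorname{Bit}(\tau,V)\wedge\operatorname{Bit}(A^-,UV)\big).$$

By Lemma 3.3, the three maps have short programs. Let
$$X_\Phi=\big(\mathsf{Leaf}\ \mathsf{add}(N)\ \mathsf{Up}^N\,\mathsf{Down}^N\big)^{2^n}\ \mathsf{add}(-2^nN-2^n).$$
Each $\rho_i$ is monotone and idempotent, so it is constant between $s$ and $\rho_i(s)$. Hence $\mathsf{Up}^N\mathsf{Down}^N$ moves $s$ to $\rho_{\nu(\tau)}(s)$ in unit steps. The outer loop therefore executes the procedure of Lemma 3.4 and ends with $z=2^nN+2^n\cdot\mathbf 1[\Phi]$. ∎

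### 3.3 Replacing nested loops by a rotation

A *schedule* $(Q,\alpha,\lambda)$ consists of coprime integers $0\le\alpha<Q$ and a labelling $\lambda$ of the *cells* $[0,Q-1]$ by maps on $\mathbb Z$. Its *run* is the sequence
$$\lambda(0)\ \lambda(\alpha\bmod Q)\ \lambda(2\alpha\bmod Q)\cdots\lambda((Q-1)\alpha\bmod Q).$$
The run visits every cell once and then returns to cell $0$. The *value* of the schedule is the image of $0$ under the run. We represent $\lambda$ by a list of *blocks*, that is, intervals of cells with a common label. A short schedule thus has boundedly many blocks.

**Lemma 3.6.** *Let $(Q,\alpha,\lambda)$ be a schedule, let $L\ge1$, and let $\lambda_0,\dots,\lambda_{L-1}$ be labellings of $[0,Q-1]$. Put $Q'=(L+1)Q-\alpha$. For a cell $jQ+\theta<Q'$ with $\theta\in[0,Q-1]$, define*
$$\lambda'(jQ+\theta)=\begin{cases}\lambda_j(\theta)&\text{if }j<L,\\ \mathsf{id}&\text{if }j=L.\end{cases}$$
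*Then $(Q',Q,\lambda')$ is a schedule. Up to occurrences of $\mathsf{id}$, its run arises from the old run by replacing each $\lambda(\theta)$ with $\lambda_0(\theta)\cdots\lambda_{L-1}(\theta)$.*

We call the new schedule a *refinement*, and we say that the cell $jQ+\theta$ lies in *row* $j$.

*Proof.* We have $Q<Q'$ and $\gcd(Q',Q)=\gcd(\alpha,Q)=1$. From the cell $\theta$ of row $0$, the new run passes through the cells $jQ+\theta$ for $j<L$. If $\theta+\alpha<Q$, it then visits $LQ+\theta$ and continues with $\theta+\alpha$. Otherwise it continues directly with $\theta+\alpha-Q$. So the cells of row $0$ are visited in the old order. ∎

The *weight* of a counter program is the number of occurrences of $\mathsf{bump}$ in its unfolding, plus the sum of $|c|$ over all occurrences of $\mathsf{add}(c)$. It bounds the distance that the counter can move. The *drift* is the sum of these numbers $c$. Both can be computed along the expression. The weight of a run is the sum, over all blocks, of the length of the block times the weight of its label.

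**Lemma 3.7.** *There is a short schedule whose labels are instructions and whose value is nonnegative if and only if $\Phi$ is true.*

*Proof.* Start with $Q=1$, $\alpha=0$ and the label $X_\Phi$. We go through the inner nodes $X$ of the syntax tree of $X_\Phi$, parents before children. For each of them, one refinement removes the label $X$ and preserves the value. The only new labels will be instructions and children of $X$.

If $X=YY'$, take $L=2$. Replace $X$ by $Y,Y'$, and every other label $Z$ by $Z,\mathsf{id}$.

Now let $X=Y^e$. Inserting $e$ copies of $Y$ only for the cells with label $X$ would create too many blocks. We therefore insert them for all cells. Where they are not wanted, we first move the counter so far from zero that they act as a translation.

Let $\delta$ be the drift of $X$, and let $H$ be one more than the sum of the weights of $X$ and of the current run. Take $L=e+3$ and replace
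$$X\quad\text{by}\quad \mathsf{id},\ \mathsf{id},\ \underbrace{Y,\dots,Y}_{e},\ \mathsf{id},$$
and every other label
$$Z\quad\text{by}\quad Z,\ \mathsf{add}(H),\ \underbrace{Y,\dots,Y}_{e},\ \mathsf{add}(-H-\delta).$$
Suppose that the counter after $Z$ has the same value as in the old run. By the choice of $H$, it is positive throughout the following $e$ copies of $Y$. Hence no $\mathsf{bump}$ has an effect, the copies add exactly $\delta$, and the last instruction restores the counter. By induction along the run, the value of the schedule is preserved.

The $e$ rows with label $Y$ form a single block. So a refinement of either kind turns $r$ blocks into at most $3r+2$ blocks. Each refinement takes polynomial time, and the number of refinements is bounded. ∎

### 3.4 A single map on a circle

We want to store the current cell and the counter in one number, with the counter in the low digits. A block with label $\mathsf{bump}$ would then need a separate piece for each of its cells. We avoid this by expressing $\mathsf{bump}$ through scalings, which act in the same way on all cells.

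Call a map on an interval *simple* if it has the form $p\mapsto\lfloor\kappa p+c\rfloor$ with $c\in\mathbb Q$ and $\kappa\in\{0,\frac13,\frac12,1,2,3\}$.

**Lemma 3.8.** *There are short numbers $P,h,p_0,K,Q$ with $1\le h\le P/2$ and $p_0\in[0,P-1]$, and a short, monotone, piecewise simple map $g:[0,P-1]\to[0,P-1]$, such that the sequence*
$$p_{t+1}=(g(p_t)+h)\bmod P$$
*has the following properties.*

1. *There are exactly $Q$ indices $t\in[0,K-1]$ with $g(p_t)+h\ge P$.*
2. *We have $p_K\ge p_0$ if and only if $\Phi$ is true.*

*Proof.* Let $(Q,\alpha,\lambda)$ be the schedule from Lemma 3.7, and let $W$ be the weight of its run. Let $\mu\ge1$ be minimal with $2^\mu>W$.

*Removing the zero tests.* Refine the schedule with $L=4\mu+1$. The first $4\mu$ rows form four groups of $\mu$ rows each. Their cells have the label $y\mapsto\lfloor\kappa y\rfloor$, where the *slope* $\kappa$ is $\frac13$, $3$, $\frac12$ and $2$ in the four groups, in this order. In row $4\mu$, the cell $4\mu Q+\theta$ gets the label $\mathsf{add}(\gamma(\theta))$, where
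$$\gamma(\theta)=\begin{cases}3^\mu&\text{if }\lambda(\theta)=\mathsf{bump},\\ 3^\mu(c+1)-1&\text{if }\lambda(\theta)=\mathsf{add}(c).\end{cases}$$
This row has slope $1$. Let $K=(L+1)Q-\alpha$ be the new number of cells.

We claim that in row $0$ the new counter $y$ and the old counter $z$ always satisfy $\lfloor y/3^\mu\rfloor=z$. This holds at the start. The four groups transform $y$ as follows:
$$y\ \mapsto\ z\ \mapsto\ 3^\mu z\ \mapsto\ \lfloor3^\mu z/2^\mu\rfloor\ \mapsto\ 3^\mu z-f,\qquad f=3^\mu z\bmod2^\mu .$$
We have $0\le f<3^\mu$. Moreover, $f=0$ if and only if $z=0$, because $|z|\le W<2^\mu$. Therefore
$$\left\lfloor\frac{3^\mu z-f+\gamma(\theta)}{3^\mu}\right\rfloor=\begin{cases}z+\mathbf 1[z=0]&\text{if }\lambda(\theta)=\mathsf{bump},\\ z+c&\text{if }\lambda(\theta)=\mathsf{add}(c).\end{cases}$$
This proves the claim. In particular, the final value of $y$ is nonnegative if and only if $\Phi$ is true. The calculation also shows that $|y|<Y:=3^\mu(W+1)$ throughout the run.

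*Laying out the cells.* We give the cells of row $j$ a width $\sigma_j$. Put $\sigma_0=2\cdot6^\mu Y$ and $\sigma_{j+1}=\kappa\sigma_j$, where $\kappa$ is the slope of row $j$. All widths are multiples of $2Y$, and $\sigma_{4\mu}=\sigma_{4\mu+1}=\sigma_0$.

Place the $K$ cells side by side as intervals of these widths. They tile an interval $[0,P-1]$, and row $j$ starts at $o_j=Q\sum_{i<j}\sigma_i$. The configuration with cell $jQ+\theta$ and counter $y$ is encoded by the point
$$o_j+(\theta+\tfrac12)\sigma_j+y .$$
This point lies in the interval of its cell, since $|y|<Y\le\sigma_j/2$. Let $p_0=\sigma_0/2$ be the code of the initial configuration, and let $h=Q\sigma_0$. The rows $0$ and $4\mu$ both have total width $h$, so $h\le P/2$.

*The map $g$.* For a point $p$ in a row $j<4\mu$ of slope $\kappa$, define
$$g(p)=o_{j+1}+\lfloor\kappa(p-o_j)\rfloor-h. \tag{3.1}$$
Then $g+h$ maps row $j$ monotonically into row $j+1$. Hence $g$ maps $[0,o_{4\mu}-1]$ monotonically into itself. Since $o_{j+2}-o_{j+1}=\kappa(o_{j+1}-o_j)$, the number $o_{j+1}-\kappa o_j$ is the same for all rows of a group. So $g$ is simple on each of the four groups.

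The last two rows consist of boundedly many blocks with labels of the form $\mathsf{add}(c)$. If such a block covers the interval $I$, put $g(p)=p+c$ whenever both $p$ and $p+c$ lie in $I$. Every point where $g$ is still undefined gets the value of the nearest defined point to its left. The resulting map is monotone and has boundedly many simple pieces.

*Correctness.* Let $p$ encode a configuration of the run. We show that $(g(p)+h)\bmod P$ encodes the next one.

In a row $j<4\mu$, this follows from (3.1), because $\kappa(\theta+\frac12)\sigma_j=(\theta+\frac12)\sigma_{j+1}$ is an integer.

In the last two rows, $g$ updates the counter and keeps the cell. All cells in these rows and in row $0$ have width $\sigma_0$. Hence adding $h$ modulo $P$ advances the cell by $Q$ modulo $K$ and keeps the counter.

In both cases, $g(p)+h\ge P$ holds exactly when the cell number wraps around modulo $K$. In $K$ steps of length $Q$, this happens $Q$ times. After these steps the run is back in cell $0$, so $p_K-p_0$ is the final value of $y$. ∎

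### 3.5 Power words for the circle map

Take the objects from Lemma 3.8 and put $M=2P$. We use the action from Section 2.1 for $u=0^M1^M$. Modulo $2M$, the positions $[0,M-1]$ expect $0$ and the positions $[M,2M-1]$ expect $1$. It follows that
$$i\cdot10=i+1+\mathbf 1[i\equiv-1\ (\mathrm{mod}\ 2M)],\qquad i\cdot01=i+1+\mathbf 1[i\equiv M-1\ (\mathrm{mod}\ 2M)]. \tag{3.2}$$

The following word is a variant of Lohrey's code for a monotone map [8, Lemma 3.1]. With $g(-1)=0$, let
$$w_g=0^{M-P}\ \ 0\,1^{g(P-1)-g(P-2)}\ \ 0\,1^{g(P-2)-g(P-3)}\cdots0\,1^{g(0)-g(-1)}\ \ (01)^M .$$

**Lemma 3.9.** *We have $p\cdot w_g=2M+g(p)$ for all $p\in[0,P-1]$. Moreover, $w_g$ is given by a short power word with bases in $\mathcal B$.*

*Proof.* From position $p$, the $(M-p)$-th zero of $w_g$ leads to position $M$. This zero belongs to the factor $0\,1^{g(p)-g(p-1)}$. Exactly $g(p)<M$ ones follow before the suffix $(01)^M$, and they lead to $M+g(p)$. By (3.2), the suffix adds $M$.

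Consider a piece of $g$ with slope $\kappa$. Its left endpoint contributes one factor $01^e$. If $\kappa\in\{0,1,2,3\}$, its other points contribute a power of $01^\kappa$. If $\kappa=1/a$ with $a\in\{2,3\}$, they contribute a factor of a power of $0^a1$. Each of these words is a product of boundedly many powers of words from $\mathcal B$. ∎

It remains to add $h$ modulo $P$. We do so by sending the positions that wrap around through one additional period of the pattern. Put $d=P-h\ge h$ and
$$w_{\mathrm{rot}}=(10)^{M-d}\ 1^{M-h}\ (10)^d\ 0^{M-d-1}\ (10)^h\ (01)^M .$$

**Lemma 3.10.** *For all $p\in[0,P-1]$,*
$$p\cdot w_{\mathrm{rot}}=((p+h)\bmod P)+2M\,(1+\mathbf 1[p+h\ge P]).$$

*Proof.* The table lists the position after each factor.

| Factor | $0\le p<d$ | $d\le p<P$ |
|---|---|---|
| $(10)^{M-d}$ | $M+p-d$ | $M+p-d$ |
| $1^{M-h}$ | $M+p-d$ | $2M+p-P$ |
| $(10)^d$ | $M+p$ | $2M+p-h+1$ |
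| $0^{M-d-1}$ | $M+p$ | $3M+p-P$ |
| $(10)^h$ | $M+p+h$ | $3M+p+h-P$ |
| $(01)^M$ | $2M+p+h$ | $4M+p+h-P$ |

After the first factor, the expected letter is $0$ in the left column and $1$ in the right column. After the third factor it is the other way round. So the second and fourth factors act only in the right column, and there they stay within one run of equal letters.

The remaining entries follow from (3.2). The only double step occurs in the right column during $(10)^d$. That factor starts in $[2M-h,2M-1]$, and since $d\ge h$, one copy of $10$ is read at position $2M-1$. ∎

### 3.6 The final reduction

*Proof of Theorem 1.1.* The problem belongs to PSPACE by Section 2.2. For hardness, let
$$w=(01)^{p_0}\ w_g\ w_{\mathrm{rot}}\ (10)^M\,(01)^{M-p_0}.$$
Let $p\in[0,P-1]$. By (3.2), the first factor maps $p-p_0$ to $p$, and the last two factors together map $p$ to $2M+p-p_0$. With Lemmas 3.9 and 3.10 we obtain
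$$(p_t-p_0)\cdot w=p_{t+1}-p_0+2M\big(3+\mathbf 1[g(p_t)+h\ge P]\big).$$
Put $\ell=3K+Q$. By Lemma 3.8(1), we have $0\cdot w^K=p_K-p_0+2M\ell$. Hence (2.1) and Lemma 3.8(2) yield
$$(0^M1^M)^\ell\hookrightarrow w^K\iff p_K\ge p_0\iff\Phi\text{ is true}.$$

Since $(10)^e=1(01)^{e-1}0$ for $e\ge1$, the word $w$ is given by a short power word with bases in $\mathcal B$. Let the constant $m_0$ bound its number of factors. Put $m=7m_0$, and let $x_1,\dots,x_m$ be $m_0$ repetitions of a fixed enumeration of $\mathcal B$. Setting all unused exponents to zero, we obtain $w=x_1^{e_1}\cdots x_m^{e_m}$. ∎

## 4 Proof of Theorem 1.2

### 4.1 Nesting depth one

*Proof of Theorem 1.2(a).* First let the power word be a single power $x^e$ with $x$ nonempty. For every variable $X$ of the SLP and every $i\in[0,|x|-1]$, we compute one number.

- If $x^e$ is the pattern, we compute $i\cdot\operatorname{val}(X)$ for the action defined by $x$.
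- If $x^e$ is the text, we compute, as in [12], the length of the shortest factor of $xxx\cdots$ that starts at offset $i$ and has $\operatorname{val}(X)$ as a subsequence. This length may be $\infty$.

For a rule $X\to YZ$, the entry for $X$ is obtained from one entry for $Y$ and one for $Z$. Comparing the entry for the last variable and $i=0$ with $e|x|$ gives the answer.

Now consider $x_1^{e_1}\cdots x_m^{e_m}$. Binary search finds the shortest prefix of the text that has $x_1^{e_1}$ as a subsequence or, respectively, the longest prefix of the pattern that is a subsequence of $x_1^{e_1}$. If there is none, we reject. Otherwise we remove this prefix and continue with $x_2^{e_2}$. Each word that occurs is a factor of the original SLP-compressed word, so it has an SLP of polynomial size. ∎

### 4.2 Dyadic maps

Bases of length at most three only produce slopes that are powers of two. Roundings to powers of two merge under composition, so the effect used in Section 3.4 cannot occur.

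A *staircase* is a map on a finite interval $I$ of the form
$$z\mapsto2^a\lfloor(z+c)/2^b\rfloor+d\qquad(a,b\in\mathbb N,\ c,d\in\mathbb Z).$$
Constant maps are staircases.

If all arguments and values lie in $[-R,R]$, we can normalize the parameters so that $2^a,2^b,c,d$ have $\mathcal O(\log(R+2))$ bits. Indeed, a nonconstant staircase satisfies $2^a\le2R$. If $2^b>|I|$, then there is at most one jump, and we can replace $2^b$ by the least power of two above $|I|$ after adjusting $c$ and $d$. Finally, $c$ can be reduced modulo $2^b$.

The composition of two staircases, viewed as partial maps, is again a staircase. Its domain is an interval by monotonicity. Its form follows from two identities for $y=\lfloor(z+c)/2^b\rfloor$ and $e\in\mathbb Z$:
$$\left\lfloor\frac{2^ay+e}{2^{b'}}\right\rfloor=\begin{cases}2^{a-b'}y+\lfloor e/2^{b'}\rfloor&\text{if }a\ge b',\\[2pt] \big\lfloor(z+c+2^b\lfloor e/2^a\rfloor)/2^{b+b'-a}\big\rfloor&\text{if }a<b'.\end{cases}$$
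For a staircase $g$ and a binary encoded $t$, we can therefore compute the partial map $g^t$ in polynomial time. We use repeated squaring and normalize after every step.

A *dyadic map* with period $P$ and $r$ pieces is a monotone map $F:\mathbb Z\to\mathbb Z$ with $F(z+P)=F(z)+P$, given by staircases on $r$ intervals that partition $[1,P]$.

Two dyadic maps with the same period, and with $r$ and $r'$ pieces, compose to a dyadic map with at most $r+r'$ pieces. The reason is that $F(P)-F(1)\le P$ for the first map $F$. So at most $r'$ boundaries between pieces of the second map lie between $F(1)$ and $F(P)$, and each of them cuts $[1,P]$ once.

**Lemma 4.1.** *Let $u,w$ be as in Theorem 1.2(b), and assume that both letters occur in $u$. Then $i\mapsto i\cdot w$ is a dyadic map with period $|u|$, and a description of it can be computed in polynomial time.*

*Proof.* Every binary word of length at most three is a power of a letter or a cyclic shift of a word $a^kb$, where $\{a,b\}=\{0,1\}$ and $k\in\{1,2\}$. We have $(x'x'')^e=x'(x''x')^{e-1}x''$ for $e\ge1$. By closure under composition, it suffices to treat $w=a^e$ and $w=(a^kb)^e$ with $e\ge1$.

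An *$a$-run* is a maximal interval of positions that expect $a$. Let $r$ be the number of runs per period. The word $a^e$ maps a position $i$ in an $a$-run $[s,s'-1]$ to $\min\{i+e,s'\}$, and it fixes all other positions. This gives $\mathcal O(r)$ pieces.

Let $x=a^kb$. Let $C$ consist of all positions $i+1$ such that $i$ expects $b$, together with all positions $s+jk<s'$ ($j\ge0$) for the $a$-runs $[s,s'-1]$. Enumerate $C$ in increasing order as $(c_t)_{t\in\mathbb Z}$. Then $c_t\cdot x=c_{t+1}$. Moreover, $c_{t+T}=c_t+|u|$ for some $T$, and the map $t\mapsto c_t$ has $\mathcal O(r)$ affine pieces of slope $1$ or $k$ per period.

If $i$ expects $b$, then $i\cdot x^e=c_{t+e-1}$, where $c_t=i+1$.

If $i$ lies in an $a$-run $[s,s'-1]$, let $j=\lceil(s'-i)/k\rceil$ and $c_t=s'+1$. Then $i\cdot x^e=i+ke$ if $e<j$, and $i\cdot x^e=c_{t+e-j}$ otherwise.

On each run, the index of $c$ in these formulas is a staircase in $i$ whose values lie in an interval of length at most $T+1$. Hence we obtain $\mathcal O(r^2)$ pieces. ∎

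### 4.3 Iterating dyadic maps

**Lemma 4.2.** *Given a dyadic map $F$ with period $P$, numbers $z,\ell\in\mathbb Z$, and $K\in\mathbb N$, one can decide in polynomial time whether $F^K(z)>\ell P$.*

*Proof.* Every orbit of $F$ is nondecreasing or nonincreasing. Let $t_b(y)\in\mathbb N\cup\{\infty\}$ be the least $t$ with $F^t(y)>b$.

Let $y\in[1,P]$, and let $b$ be the right endpoint of a piece. Then $t_b(y)$ and, if this number is finite, $F^{t_b(y)}(y)$ can be computed in polynomial time. Only the case $F(y)>y$ needs an argument. Here the orbit visits the pieces from left to right. It stays in a piece $I$ either forever or for at most $|I|$ steps. The number of steps is found by binary search, using the powers of the staircase on $I$.

We now either answer the question or reduce it to an instance in which $K$ is at most half as large and the map has at most one more piece.

*Step 1: Normalization.* Adding $jP$ to $F$ and $jK$ to $\ell$ preserves the answer and increases $F^2(0)$ by $2jP$. So we may assume $-P<F^2(0)\le P$.

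If $F(0)\le0<F(1)$, then $F$ maps every interval $[jP+1,(j+1)P]$ into itself. The answer is then yes if and only if $z>\ell P$.

If $F(1)\le0$, we pass to $\tilde F(y)=1-F(1-y)$. This is a dyadic map with the same period and the same number of pieces. We have $F^K(z)>\ell P$ if and only if $\tilde F^K(1-z)>-\ell P$ fails. Moreover, $\tilde F(0)\ge1$ and $\tilde F^2(0)\le\tilde F^2(1)=1-F^2(0)\le P$.

We may thus assume
$$1\le A:=F(0)\le F^2(0)\le P .$$
After shifting $z$ and $\ell$, we may also assume $z\in[1,P]$.

*Step 2: Easy cases.* The orbit of $z$ stays positive, so the answer is yes for $\ell\le0$. For $\ell\ge1$, the question is whether $t_{\ell P}(z)\le K$. We decide this directly for $\ell=1$.

Let $\ell\ge2$ and $n=t_P(0)=t_P(A)+1$. If $n=\infty$, then $F^t(z)\le F^t(0)+P\le2P$ for all $t$, and the answer is no. So let $n$ be finite. By Step 1, we have $n\ge3$.

*Step 3: The return map.* For $y\in[1,A]$ and $b\in[1,P]$, monotonicity gives
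$$t_b(0)-1=t_b(A)\le t_b(y)\le t_b(0). \tag{4.1}$$
In particular, $t_P(y)\in\{n-1,n\}$. Since $F(P)=P+A$, an orbit that crosses $P$ first lands in $[P+1,P+A]$. For $y\in[1,A]$, define
$$R(y)=F^{t_P(y)}(y)-P\in[1,A],\qquad G(y)=R(y)+(n-t_P(y))A .$$
Extend $G$ to $\mathbb Z$ by $G(y+A)=G(y)+A$.

We show that $G$ is monotone. The points of $[1,A]$ with $t_P(y)=n$ form an initial segment, on which $G$ is monotone and at most $A$. On the rest of $[1,A]$, it is monotone and larger than $A$. It remains to check $G(0)\le G(1)$. We have $G(0)=R(A)=F^n(0)-P\le A$. If $t_P(1)=n$, then $G(1)=F^n(1)-P\ge G(0)$. Otherwise $G(1)>A$.

We show that $G$ is dyadic. Let $b_1<\dots<b_r=P$ be the right endpoints of the pieces of $F$. By (4.1), each of the nonincreasing functions $t_{b_i}$ changes its value at most once on $[1,A]$. By binary search, we split $[1,A]$ into at most $r+1$ intervals on which all of them are constant. The orbits that start in one such interval are nondecreasing and spend the same number of steps in each piece of $F$. On this interval, $R$ is therefore a composition of at most $r$ powers of staircases. Hence $G$ is a dyadic map with period $A$ and at most $r+1$ pieces, and we can compute it in polynomial time.

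*Step 4: The new instance.* Let $y_0=F^{t_P(z)}(z)-P\in[1,A]$ and $y_{j+1}=R(y_j)$. Put $S=\sum_{j=0}^{\ell-2}(n-t_P(y_j))$. Then
$$t_{\ell P}(z)=t_P(z)+(\ell-1)n-S,\qquad G^{\ell-1}(y_0)=y_{\ell-1}+SA .$$
Since $n\ge3$ and $S\le\ell-1$, we have $t_{\ell P}(z)\ge2(\ell-1)$. So the answer is no if $\ell-1>K/2$. Otherwise put $\ell'=t_P(z)+(\ell-1)n-K$. Because $y_{\ell-1}\in[1,A]$, we get
$$t_{\ell P}(z)\le K\iff S\ge\ell'\iff G^{\ell-1}(y_0)>\ell'A .$$
This is an instance of the same problem with $\ell-1\le K/2$ iterations.

There are $\mathcal O(\log(K+2))$ rounds, and each adds at most one piece. The period does not increase, the values of $G$ on $[1,A]$ lie in $[1,2A]$, and $n\le P+1$. So all numbers keep polynomial length. ∎

*Proof of Theorem 1.2(b).* If at most one letter occurs in $u$, it suffices to count letters. Otherwise let $P=|u|$ and $F(z)=(z-1)\cdot w+1$. By Lemma 4.1, we can compute the dyadic map $F$ in polynomial time. By (2.1), $u^\ell\hookrightarrow w^K$ holds if and only if $F^K(1)>\ell P$. This is decided by Lemma 4.2. ∎
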